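\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}

\title{Improved extremal bounds in Erd\H{o}s Problem 684\\
via a two-digit code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(u(n,k)\) be the largest divisor of \(\binom nk\) with no prime factor
above \(k\), and let \(f(n)\) be the first \(k\) at which \(u(n,k)>n^2\).
Put \(\LL(x)=\log x\,\log\log x/\log\log\log x\).  We prove that
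\[
 \limsup_{n\to\infty}\frac{f(n)}{\LL(n)}\geq1,
\]
which doubles the constant in a theorem of Bae.  For each fixed \(0<c<1\),
at least \(x^{1-c-o(1)}\) integers \(n\leq x\) satisfy \(f(n)>c\LL(x)\).
The new ingredient is a colouring of the second base-\(p\) digit.  It
excludes every carry at a high prime power, at negligible cost in the
pigeonhole argument.

We also show that \(f(n)\leq3.7(\log n)^2\) for all large \(n\); the
previous constant was \(24/(\pi^2-6)=6.20\ldots\).  Finally, we find the
logarithmic asymptotics of the density of integers with few carries.  The
result suggests that the limsup above equals \(2\), which we do not prove.
\end{abstract}

\section{Introduction and statement of the results}

Let \(\nu_p\) be the \(p\)-adic valuation.  For integers \(1\leq k\leq n\),
set
\begin{equation}\label{eq:def}
 u(n,k):=\prod_{p\leq k}p^{\nu_p\binom nk},
 \qquad
 f(n):=\min\{1\leq k\leq n:u(n,k)>n^2\},
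\end{equation}
with \(\min\emptyset=+\infty\).  The problem of estimating \(f(n)\) was
raised by Erd\H{o}s \cite[pp.~76--77]{Erdos1979}, and is number~684 in
Bloom's list \cite{Bloom}.  We write \(\log_j\) for the \(j\)-fold iterated
logarithm, and put
\[
 \LL(x):=\frac{\log x\,\log_2x}{\log_3x}.
\]

The typical size of \(f\) is known: Li \cite{Li2026} showed that
\(f(n)\sim\frac{2}{1-\gamma}\log n\) on a set of density one, where
\(\gamma\) is Euler's constant.  For the worst case, Alexeev, Putterman,
Sawhney, Sellke, and Valiant \cite[Theorem~2.1]{APSSV26} obtained
\begin{equation}\label{eq:known-upper}
 f(n)\leq\left(\frac{24}{\pi^2-6}+o(1)\right)(\log n)^2,
\end{equation}
together with \(\limsup f(n)/\log n\geq1/2\).  Bae
\cite[Theorem~1.1]{Bae26} then raised the order of the lower bound by proving
\begin{equation}\label{eq:known-lower}
 \limsup_{n\to\infty}\frac{f(n)}{\LL(n)}\geq\frac12.
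\end{equation}
To our knowledge, \eqref{eq:known-upper} and \eqref{eq:known-lower} are the
best bounds in the literature.  Our main theorem improves
\eqref{eq:known-lower} and counts the integers at which \(f\) is this large.

\begin{theorem}[Worst-case lower bound]\label{thm:main}
We have
\begin{equation}\label{eq:main}
 \boxed{
 \limsup_{n\to\infty}
 \frac{f(n)}{\log n}
 \frac{\log\log\log n}{\log\log n}\geq1.}
\end{equation}
More precisely, there is an absolute constant \(B\) such that
\begin{equation}\label{eq:precise}
 f(n)\geq\frac{\log n\,\log_2n}{\log_3n+\log_4n+B}
\end{equation}
for infinitely many \(n\).  Moreover, for every fixed \(0<c<1\),
\begin{equation}\label{eq:count}
 \#\{n\leq x:f(n)>c\LL(x)\}\geq x^{1-c-o(1)}
 \qquad(x\to\infty).
\end{equation}
\end{theorem}

We also lower the constant in \eqref{eq:known-upper}.

\begin{theorem}[Uniform upper bound]\label{thm:upper}
Every sufficiently large integer \(n\) satisfies \(f(n)\leq3.7(\log n)^2\).
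\end{theorem}

The third result indicates how much room is left in \eqref{eq:main}.  For an
integer \(K\geq1\) and a real \(T>0\), let
\[
 \G(K,T):=\{n\geq K:\log u(n,k)\leq T\text{ for all }1\leq k\leq K\}.
\]

\begin{theorem}[Density of integers with few carries]\label{thm:density}
Suppose that \(K\to\infty\) and \(K^{2/3}\leq T=o(K)\).  Then the upper and
lower asymptotic densities of \(\G(K,T)\) are both of the form
\begin{equation}\label{eq:density}
 \exp\left(-\left(\frac12+o(1)\right)\frac{K}{\log K}\log\frac KT\right).
\end{equation}
\end{theorem}

For fixed \(c>0\), \(K=\lfloor c\LL(x)\rfloor\) and \(T=2\log x\), the
quantity \eqref{eq:density} is \(x^{-c/2+o(1)}\).  If \([1,x]\) contains
about its proportional share of \(\G(K,T)\), then the limsup in
\eqref{eq:main} should be exactly \(2\).  This is a heuristic only; see
Section~\ref{sec:structure}.

The proof of Theorem~\ref{thm:main} follows the outline of \cite{Bae26}.
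Integers are coded by the short intervals containing their residues, two
integers with the same code are subtracted, and the difference is shifted so
that all its residues become slightly negative.  The anchoring of a code
fibre at its least element, and the bound for a carry sum by a single
binomial coefficient, are also taken from that paper.  A pigeonhole argument
producing the same iterated-logarithm factor was sketched by Tao in the
discussion of the related Problem~457 in \cite{Bloom}.

Our departure concerns the high prime powers.  In \cite{Bae26}, the
differences with many carries at such levels are counted and discarded.  That
count needs a search range of about the square of the number of codewords,
which is the source of the constant \(1/2\).  We add to the code a colour
attached to \(\lfloor j/p\rfloor\), chosen so that no difference has any
high carry.  Only \(O(K/p)\) colours are needed at the prime \(p\leq K\), and
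their total cost is of lower order.  The search range then needs to be only
slightly longer than the number of codewords.

Section~\ref{sec:prelim} collects the standard facts that we use.
Section~\ref{sec:code} builds the code, Section~\ref{sec:budget} bounds the
carries, and Section~\ref{sec:completion} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:upper} and~\ref{thm:density} are proved in
Sections~\ref{sec:upper} and~\ref{sec:density}.  The last two sections
discuss what remains open.

Logarithms are natural, \(p\) is always a prime, and \(z_+=\max(z,0)\).
Constants implied by \(O(\cdot)\) and \(\ll\) are absolute.

\section{Carries and prime-number estimates}\label{sec:prelim}

Let \([n]_q\in\{0,\ldots,q-1\}\) be the residue of \(n\) modulo \(q\), and put
\[
 d_p(n):=p-[n]_p.
\]
Thus \(d_p(n)\) is the least positive integer \(d\) with \(p\mid n+d\).

\begin{lemma}[Kummer \cite{Kummer1852}]\label{lem:kummer}
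For \(1\leq k\leq n\),
\begin{equation}\label{eq:kummer}
 \nu_p\binom nk=\sum_{a\geq1}\ind\{[n]_{p^a}<[k]_{p^a}\}.
\end{equation}
\end{lemma}

\begin{proof}
The integer
\(\lfloor n/q\rfloor-\lfloor k/q\rfloor-\lfloor(n-k)/q\rfloor\) is \(1\) if
\([n]_q<[k]_q\), and \(0\) otherwise.  Sum over \(q=p^a\) and apply
Legendre's formula.
\end{proof}

We say that there is a \emph{carry at level \(p^a\)} when the corresponding
term in \eqref{eq:kummer} is \(1\).  Both upper-bound arguments use the
following source of carries, as does \cite{APSSV26}.

\begin{lemma}[Forced carries]\label{lem:forced}
Let \(m\geq2\) and \(1\leq i<d_p(n)\), and suppose that \(k=mp-i\leq n\).
Then \(p\mid u(n,k)\).  For a given \(p\), distinct pairs \((m,i)\) give
distinct \(k\).
\end{lemma}

\begin{proof}
Since \(1\leq i<p\), the pair \((m,i)\) is determined by \(k\), and \(k>p\).
Also \([k]_p=p-i>p-d_p(n)=[n]_p\), so there is a carry at level \(p\).
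\end{proof}

Let \(\pi\), \(\vartheta\) and \(\psi\) be the usual prime-counting
functions.  We need the classical estimates
\begin{equation}\label{eq:primes}
 \begin{gathered}
 \pi(x)=\frac{x}{\log x}+O\!\left(\frac{x}{(\log x)^2}\right),
 \qquad
 \vartheta(x)\sim x,\\
 \vartheta(x)\leq x\log4,
 \qquad
 \psi(x)-\vartheta(x)\ll\sqrt x;
 \end{gathered}
\end{equation}
see \cite[Chapters~I.1 and II.4]{Tenenbaum}.  The first of them gives
\begin{equation}\label{eq:log-ratio}
 \sum_{p\leq x}\log\frac xp=\int_2^x\frac{\pi(v)}v\,dv\ll\frac{x}{\log x}.
\end{equation}

\section{Scales and the two-digit code}\label{sec:code}

Let \(K\geq2\) be an integer.  For each prime \(p\leq K\), let \(Q_p\) be the
least power of \(p\) exceeding \(4K\).  Given an integer \(1\leq H\leq K\),
call an integer \(n\) \emph{\(H\)-regular} if every prime \(p\leq K\)
satisfies both of the following conditions:
\begin{enumerate}
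\item[(R1)] \([n]_{Q_p}\geq K\);
\item[(R2)] either \(d_p(n)\leq H\), or else \(p>K/2\) and \([n]_p\geq K-p\).
\end{enumerate}
Section~\ref{sec:budget} shows that regular integers have few carries.  Here
we construct them, using only the first alternative in (R2).

Let \(h\) be an integer with \(1\leq h\leq K/2\), and put
\(R_p=\lfloor2K/p\rfloor\).  Form a graph on \(\Z/(Q_p/p)\Z\) by joining two
distinct classes whenever their difference is congruent to one of
\(\pm1,\ldots,\pm R_p\).  Its maximum degree is at most \(2R_p\), so the
greedy algorithm gives a proper colouring \(\chi_p\) with at most \(2R_p+1\)
colours.  We regard \(\chi_p\) as a periodic function on \(\Z\), and define
the code of an integer \(j\) to be
\begin{equation}\label{eq:code}
 \Phi(j):=\left(
 \left\lfloor\frac{[j]_p}{h}\right\rfloor,\
 \chi_p\!\left(\left\lfloor\frac jp\right\rfloor\right)
 \right)_{p\leq K}.
\end{equation}
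For \(p>2\sqrt K\) we have \(Q_p=p^2\), so the two entries at \(p\) depend
respectively on the first and second base-\(p\) digits of \(j\).  The map
\(\Phi\) takes at most
\begin{equation}\label{eq:def-C}
 C(K,h):=\prod_{p\leq K}\left\lceil\frac ph\right\rceil(2R_p+1)
\end{equation}
values.

\begin{lemma}[Size of the code]\label{lem:entropy}
We have
\[
 \log C(K,h)\leq\pi(K)\log\frac{10K}{h}+h.
\]
\end{lemma}

\begin{proof}
For \(p\leq K\), we have \(\lceil p/h\rceil\leq2\max(p,h)/h\) and
\(2R_p+1\leq5K/p\).  The factor of \(p\) in \eqref{eq:def-C} is therefore at
most \((10K/h)\max(1,h/p)\).  Finally,
\[
 \prod_{p\leq h}\frac hp\leq\prod_{m\leq h}\frac hm=\frac{h^h}{h!}\leq\e^h.
 \qedhere
\]
\end{proof}

\begin{lemma}[Shifted differences are regular]\label{lem:difference}
If \(\Phi(i)=\Phi(j)\), then \(n=j-i-h\) is \(2h\)-regular.
\end{lemma}

\begin{proof}
Fix \(p\leq K\), and put
\[
 z=[j]_p-[i]_p,
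 \qquad
 y=\bigl[\lfloor j/p\rfloor-\lfloor i/p\rfloor\bigr]_{Q_p/p},
 \qquad
 d=h-z.
\]
Then
\begin{equation}\label{eq:two-digits}
 n\equiv py-d\pmod{Q_p}.
\end{equation}
The first entries of the two codes agree, so \(|z|<h\), and hence
\(1\leq d<2h\leq K\).  By \eqref{eq:two-digits}, \(p\) divides \(n+d\).
Thus \(d_p(n)<2h\), which gives (R2).

The second entries also agree.  If \(1\leq y\leq R_p\), then
\(\lfloor i/p\rfloor\) and \(\lfloor j/p\rfloor\) would represent adjacent
vertices of the same colour.  Therefore \(y=0\) or \(y\geq R_p+1\).
If \(y=0\), then \eqref{eq:two-digits} gives \([n]_{Q_p}=Q_p-d>3K\).
If \(y\geq R_p+1\), then \(2K<py<Q_p\), and so \([n]_{Q_p}=py-d>K\).
In both cases (R1) holds.
\end{proof}

\section{The three carry ranges}\label{sec:budget}

\begin{proposition}[Carries of a regular integer]\label{prop:budget}
Let \(1\leq H\leq K\), and let \(n\geq K\) be \(H\)-regular.  Then, for every
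\(1\leq k\leq K\),
\begin{equation}\label{eq:budget}
 \log u(n,k)\leq H\log\frac{22K}{H}+O(\sqrt K).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kummer}, \(\log u(n,k)\) is the sum of \(\log p\) over the
levels \(p^a\), with \(p\leq k\), at which there is a carry.  We treat
three ranges of levels in turn.

\medskip
\noindent\emph{Range I: \(a=1\).}
The primes \(p\leq H\) contribute at most \(\vartheta(H)\leq H\log4\).
Let \(H<p\leq k\), and suppose that there is a carry at level \(p\).
The second alternative in (R2) cannot hold, since it would give
\(p\leq k<2p\) and
\[
 [k]_p=k-p\leq K-p\leq[n]_p.
\]
Hence \(d_p(n)\leq H\), and \([k]_p>[n]_p\geq p-H\).  It follows that
\([k+H]_p=[k]_p+H-p<[k]_p\), so \(p\mid\binom{k+H}{k}\) by
Lemma~\ref{lem:kummer}.  The primes in question thus contribute at most
\[
 \log\binom{k+H}{H}
 \leq H\log\frac{\e(k+H)}{H}
 \leq H\log\frac{2\e K}{H}.
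\]
Since \(8\e<22\), the total for this range is at most \(H\log(22K/H)\).

\medskip
\noindent\emph{Range II: \(a\geq2\) and \(p^a<Q_p\).}
Here \(p^a\leq4K\), so the contribution is at most
\(\psi(4K)-\vartheta(4K)\ll\sqrt K\).

\medskip
\noindent\emph{Range III: \(p^a\geq Q_p\).}
Now \(Q_p\mid p^a\), so \([n]_{p^a}\) is a nonnegative integer congruent to
\(n\) modulo \(Q_p\).  By (R1),
\[
 [n]_{p^a}\geq[n]_{Q_p}\geq K\geq k\geq[k]_{p^a}.
\]
There are no carries in this range.
\end{proof}

The observation that one residue condition protects all higher levels is
used in the lower-bound construction of \cite{APSSV26}.  There it is enforced
by taking \(n\equiv-1\) modulo a power of \(p\) exceeding \(K\), at a cost
of at least \(\log K\) per prime.  The colouring \(\chi_p\) reduces this cost to
\(\log(5K/p)\), which is bounded on average by \eqref{eq:log-ratio}.

\section{Anchored selection and completion}\label{sec:completion}

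\begin{proposition}[The construction]\label{prop:construction}
Let \(K\) be a sufficiently large integer, and put \(T=K/\log K\).  There is a
positive integer \(C_K\) with
\begin{equation}\label{eq:CK}
 \log C_K\leq T\bigl(\log_2K+\log_3K+O(1)\bigr)
\end{equation}
and the following property.  For every positive integer \(J\), at least
\(J/C_K-2\e^T\) integers \(n\in[\e^T,J]\) satisfy
\begin{equation}\label{eq:small-u}
 u(n,k)\leq\e^T\qquad(1\leq k\leq K).
\end{equation}
Each of these integers has \(f(n)>K\).
\end{proposition}

\begin{proof}
Take
\[
 h=\left\lfloor\frac{T}{3\log_2K}\right\rfloor,
 \qquad
 C_K=C(K,h).
\]
Then \(\log(K/h)=\log_2K+\log_3K+O(1)\), and \eqref{eq:CK} follows from
Lemma~\ref{lem:entropy} and \eqref{eq:primes}.

Some fibre of \(\Phi\) contains at least \(J/C_K\) of the integers
\(0,1,\ldots,J\).  Subtract the least of them from each of the others.  This
gives at least \(J/C_K-1\) distinct integers \(t\in[1,J]\), and for each of
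them \(n=t-h\) is \(2h\)-regular by Lemma~\ref{lem:difference}.  At most
\(\e^T+h\leq2\e^T-1\) of the values \(t\) give \(n<\e^T\); discard these.

Each remaining \(n\) satisfies \(n\geq\e^T\geq K\).
Proposition~\ref{prop:budget} with \(H=2h\) shows that, for all \(k\leq K\),
\[
 \log u(n,k)\leq2h\log\frac{11K}{h}+O(\sqrt K)
 =\left(\frac23+o(1)\right)T\leq T.
\]
This is \eqref{eq:small-u}.  Since \(\e^T\leq n^2\), we obtain \(f(n)>K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:construction} with
\(J=\lceil3\e^T\rceil C_K\).  For every large \(K\), it gives an integer
\(n\) with \(f(n)>K\) and
\begin{equation}\label{eq:n-size}
 T\leq\log n\leq T\bigl(\log_2K+\log_3K+O(1)\bigr).
\end{equation}
In particular, \(n\to\infty\) as \(K\to\infty\).  From \eqref{eq:n-size} we
have \(\log n\leq K\) and \(\log_2n\sim\log K\).  Hence
\[
 \log_2n\leq\log K,
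 \qquad
 \log_3n=\log_2K+o(1),
 \qquad
 \log_4n=\log_3K+o(1).
\]
Using the upper bound in \eqref{eq:n-size} again, we find that
\[
 f(n)>K=T\log K\geq\frac{\log n\,\log_2n}{\log_3n+\log_4n+B}
\]
for a suitable absolute constant \(B\).  This proves \eqref{eq:precise}, and
\eqref{eq:main} follows.

For \eqref{eq:count}, take \(K=\lfloor c\LL(x)\rfloor\) and
\(J=\lfloor x\rfloor\).  Then
\[
 T\sim\frac{c\log x}{\log_3x},
 \qquad
 \log_2K\sim\log_3x.
\]
Thus \(\e^T=x^{o(1)}\), and \(C_K\leq x^{c+o(1)}\) by \eqref{eq:CK}.  Since
\(c<1\), Proposition~\ref{prop:construction} supplies at least
\(x^{1-c-o(1)}\) integers \(n\leq x\) with \(f(n)\geq K+1>c\LL(x)\).
\end{proof}

\begin{remark}[Other thresholds]
The exponent \(2\) in \eqref{eq:def} plays no part in
Theorem~\ref{thm:main}.  Fix \(0<\kappa\leq1\), and take
\(J=\lceil4\e^{T/\kappa}\rceil C_K\).  The largest \(n\) given by
Proposition~\ref{prop:construction} is then at least \(\e^{T/\kappa}\), so
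\(u(n,k)\leq n^\kappa\) for all \(k\leq K\).  Hence \eqref{eq:precise} holds
for the threshold \(n^\kappa\), with \(B\) depending on \(\kappa\).  So does
\eqref{eq:count}, since \(\e^{T/\kappa}=x^{o(1)}\) in its proof.
\end{remark}

\section{A shorter averaging window}\label{sec:upper}

The proof of \eqref{eq:known-upper} averages \(\log u(n,k)\) over all \(k\)
up to a bound \(Y\).  We use the same divisibility argument, but average only
over \(3Y/4<k\leq Y\).  Throughout this section \(n\) is large, and
\[
 L=\log n,\qquad Y=3.7L^2,\qquad D=\lceil2L\rceil,\qquad
 L'=\log(n+D)=L+o(1).
\]
Put \(b_p=\min(d_p(n),D)-1\).  The next lemma is a truncated form of the key
estimate in \cite{APSSV26}.

\begin{lemma}[Divisibility bound]\label{lem:divisibility}
Let \(\PP\) be a set of primes not exceeding \(Y/2\), and let
\(W=\sum_{p\in\PP}\log p\).  Then
\[
 \sum_{p\in\PP}b_p\log p\geq\frac{(W-L')_+^2}{2L'}.
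\]
\end{lemma}

\begin{proof}
For \(1\leq i\leq D\), every prime with \(d_p(n)\leq i\) divides
\((n+1)\cdots(n+i)\).  The logarithms of these primes therefore sum to at
most \(iL'\).  As \(b_p\) is the number of \(i\in\{1,\ldots,D-1\}\) with
\(d_p(n)>i\), we obtain
\[
 \sum_{p\in\PP}b_p\log p
 \geq\sum_{i=1}^{D-1}(W-iL')_+
 \geq\int_1^D(W-sL')_+\,ds.
\]
Now \(W\leq\vartheta(Y/2)=(1.85+o(1))L^2\leq DL'\), so the integral equals
\((W-L')_+^2/(2L')\).
\end{proof}

For \(j\geq1\), let \(\mu_j\) be the Lebesgue measure of
\begin{equation}\label{eq:Ej}
 E_j:=\bigcup_{m\geq2}\left[\frac{3}{4m},\frac1{m+j-1}\right],
\end{equation}
where an interval whose left endpoint exceeds its right endpoint is empty.

\begin{lemma}[The window constant]\label{lem:window}
We have \(\sum_{j\geq1}\mu_j^2>0.2703\).
\end{lemma}

\begin{proof}
First, \(E_1=(0,1/3]\cup[3/8,1/2]\), so \(\mu_1=11/24\).  Let \(j\geq2\).
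The \(m\)-th interval in \eqref{eq:Ej} has positive length exactly when
\(m\geq3j-2\).  For such \(m\), it meets the next interval exactly when
\(m\geq3j\).  The intervals with \(m\geq3j\) thus have union
\((0,1/(4j-1)]\).  Adding the lengths of those with \(m=3j-1\) and
\(m=3j-2\) gives
\[
 \mu_j=\frac1{4j-1}+\frac1{2(4j-2)(3j-1)}+\frac1{4(4j-3)(3j-2)}.
\]
In particular, \(\mu_2=289/1680\).  The last two terms sum to at least
\[
 \frac{3}{4(4j-2)(3j-1)}\geq\frac1{(4j-2)(4j-1)},
\]
so \(\mu_j\geq1/(4j-2)\) for every \(j\geq2\).  Since
\(\sum_{j\geq1}(4j-2)^{-2}=\pi^2/32\), it follows that
\begin{align*}
 \sum_{j\geq1}\mu_j^2
 &\geq\left(\frac{11}{24}\right)^2+\left(\frac{289}{1680}\right)^2
 +\left(\frac{\pi^2}{32}-\frac14-\frac1{36}\right)\\
 &>0.210069+0.029592+0.030647>0.2703.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let \(w(p)\) be the number of integers \(m\geq2\) with
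\(3Y/4+D\leq mp\leq Y\), and let \(\PP_j=\{p:w(p)\geq j\}\).  For each such
\(m\) and each \(1\leq i\leq b_p\), the integer \(k=mp-i\) lies in
\((3Y/4,Y]\).  Since \(Y<n\), Lemma~\ref{lem:forced} gives
\begin{equation}\label{eq:layers}
 \sum_{3Y/4<k\leq Y}\log u(n,k)
 \geq\sum_pw(p)\,b_p\log p
 =\sum_{j\geq1}\sum_{p\in\PP_j}b_p\log p.
\end{equation}

The set \(\PP_j\) consists of the primes in
\[
 \bigcup_{m\geq2}\left[\frac{3Y/4+D}{m},\frac{Y}{m+j-1}\right]
 \subseteq(0,Y/2].
\]
We have \(D=o(Y)\), and the intervals with \(m>M\) in \eqref{eq:Ej} lie in
\((0,1/M]\).  Apply the prime number theorem to the intervals with
\(m\leq M\), and then let \(M\to\infty\).  For each fixed \(j\), this gives
\[
 \sum_{p\in\PP_j}\log p\geq(\mu_j-o(1))Y.
\]

By Lemma~\ref{lem:window}, there is a fixed \(j_0\) with
\(\sum_{j\leq j_0}\mu_j^2>0.2703\).  Keep the terms \(j\leq j_0\) in
\eqref{eq:layers}, and apply Lemma~\ref{lem:divisibility} to each.  The sum
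in \eqref{eq:layers} is then at least \((0.2703-o(1))Y^2/(2L)\).  It has at
most \(Y/4+1\) terms, so some \(k\leq Y\) satisfies
\[
 \log u(n,k)\geq(0.2703-o(1))\frac{2Y}{L}=(2.00022-o(1))L>2\log n.
\]
Hence \(f(n)\leq Y\).
\end{proof}

\section{The density of integers with few carries}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put \(A=K/T\), so that \(A\to\infty\) and \(A\leq K^{1/3}\).

\medskip
\noindent\emph{Step 1: the upper bound.}
Let \(n\in\G(K,T)\).  Lemma~\ref{lem:forced} with \(m=2\) gives
\[
 \sum_{p\leq K/2}(d_p(n)-1)\log p\leq\sum_{k\leq K}\log u(n,k)\leq KT.
\]
Let \(\PP\) be the set of primes in \((\sqrt K,K/2]\), and let
\(r=|\PP|\sim K/(2\log K)\).  The nonnegative integers \(d_p(n)-1\), for
\(p\in\PP\), have sum at most \(S=\lfloor2KT/\log K\rfloor\).  Since
\(S/r\sim4T\), the number of possible tuples is at most
\[
 \binom{S+r}{r}\leq\bigl(\e(1+S/r)\bigr)^r\leq(11T)^r
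\]
for large \(K\).  Each tuple determines at most one residue class modulo
\(\prod_{p\in\PP}p\).  By \eqref{eq:log-ratio}, the upper density of
\(\G(K,T)\) is therefore at most
\[
 \prod_{p\in\PP}\frac{11T}{p}
 =\left(\frac{11}{A}\right)^r\prod_{p\in\PP}\frac Kp
 =\exp\left(-r\log A+O\!\left(\frac K{\log K}\right)\right).
\]
This has the form \eqref{eq:density}, because \(A\to\infty\).

\medskip
\noindent\emph{Step 2: the lower bound.}
Take \(H=\lfloor T/(2\log A)\rfloor\).  Then \(\log(K/H)\sim\log A\), and the
right side of \eqref{eq:budget} is \((1/2+o(1))T\).  For large \(K\), every
\(H\)-regular integer \(n\geq K\) thus belongs to \(\G(K,T)\).

Fix \(0<\delta<1/2\).  For \(p\leq(1/2+\delta)K\), require
\(d_p(n)\leq H\).  This holds for a proportion \(\min(H,p)/p\geq H/K\) of the
classes modulo \(p\).  For \((1/2+\delta)K<p\leq K\), require
\([n]_p\geq K-p\).  This holds for a proportion \((2p-K)/p\geq2\delta\).

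Every class modulo \(p\) has \(Q_p/p>4K/p\) representatives in \([0,Q_p)\),
of which at most \(K/p+1\leq2K/p\) lie in \([0,K)\).  So at least half of them
satisfy (R1).  By the Chinese remainder theorem, the \(H\)-regular integers
have density at least
\[
 \delta^{\pi(K)}\left(\frac HK\right)^{\pi((1/2+\delta)K)}
 =\exp\left(-\left(\frac12+\delta+o(1)\right)\frac{K}{\log K}\log A\right).
\]
As \(\delta\) can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Structure of the argument}\label{sec:structure}

Write \(A=K/T\), as in Section~\ref{sec:density}.  To leading order, the code
\eqref{eq:code} spends \(\log A\) on each prime \(p\leq K\).
Theorem~\ref{thm:density} charges this amount only to the primes
\(p\leq K/2\).  The difference comes from the primes \(p>K/2\).  For these,
\(k\in[p,K]\) does not run through a complete residue system, and the much
weaker second alternative in (R2) is enough.

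Our construction makes no use of that alternative.  The relation
\(\Phi(i)=\Phi(j)\) is symmetric, so any conclusion drawn from it about
\(j-i\) also holds for \(i-j\).  The condition \([n]_p\geq K-p\), by
contrast, permits residues just below \(0\) and forbids those just above it.
To meet it for almost all \(p\in(K/2,K]\), while keeping \(d_p(n)\) small for
\(p\leq K/2\), is an inhomogeneous approximation problem.  The Chinese
remainder theorem solves it with \(\log n\) of order \(K\).  We have not
solved it with \(\log n\sim\frac12\pi(K)\log A\), which is what the constant
\(2\) would require.

For the same reason, Theorem~\ref{thm:density} says nothing rigorous about
the first element of \(\G(K,T)\): the moduli in its proof are far larger than
the range in which that element is expected.  Passing from a density to a
first occurrence is a familiar heuristic; compare \cite{SSW20} for the
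Erd\H{o}s--Selfridge function.

\section{Relation to Erd\H{o}s's question}

Erd\H{o}s asked about the rate of growth of \(f(n)\).  For its maximal order,
Theorems~\ref{thm:main} and~\ref{thm:upper} give
\[
 f(n)\geq(1-o(1))\LL(n)\ \text{ infinitely often},
 \qquad
 f(n)\leq3.7(\log n)^2\ \text{ for all large }n.
\]
Theorem~\ref{thm:density} leads us to conjecture that
\[
 \limsup_{n\to\infty}\frac{f(n)}{\LL(n)}=2.
\]
If this is correct, then the lower bound has the right order and is within a
factor of two of the truth, and most of the gap lies on the side of the upper
bound.  Both inequalities in the conjecture remain open, as does the much
weaker estimate \(f(n)=o((\log n)^2)\).

\end{document}
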